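\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{rhp}{Riemann--Hilbert problem}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\widetilde{\mathcal{K}}}
\newcommand{\iR}{i\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}[1]{\frac{d#1}{2\pi i}}

\begin{document}
\title{A short proof of the Fredholm determinant formula for the homogeneous Painlev\'e II $\tau$-function}
\author{Claude}
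\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Desiraju expressed the generic $\tau$-function of the homogeneous Painlev\'e II equation through the Fredholm determinant of an integrable operator built from parabolic cylinder functions. We give a short proof of this theorem. The symmetry $\lambda\mapsto-\lambda$ reduces the Riemann--Hilbert problem, on its original six rays, to one scalar integral equation. The formula then follows from partial fractions and Cauchy's theorem, with an explicit regular term. We also correct the position of one contour in the printed kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

The homogeneous Painlev\'e II equation $u_{xx}=xu+2u^3$ (the substitution $u\mapsto iu$ changes the sign of the cubic term) is the compatibility condition of the Flaschka--Newell system \cite{FN}
\[
\partial_\lambda\Phi=\left[-i(4\lambda^2+x+2u^2)\sigma_3+4\lambda u\sigma_1-2u_x\sigma_2\right]\Phi,\qquad
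\partial_x\Phi=\left[-i\lambda\sigma_3+u\sigma_1\right]\Phi ,
\]
where $\sigma_j$ are the Pauli matrices. Its solutions are labelled by Stokes parameters $s_k$. Recovering $\Phi$ from these parameters is a Riemann--Hilbert problem (RHP), with jumps $\Psi_{k+1}=\Psi_kS_k$ on six rays $\gamma_k$, which we recall in Section \ref{sec:setup}. We put
\[
x=-\kappa^2,\qquad t=\kappa^3,\qquad \Re\kappa>0 .
\]
A prime stands for $\partial_\lambda$. A dot, or $d_t$, stands for the $t$-derivative at fixed $\lambda$.

\begin{definition}
The $\tau$-function \cite{JMU} is defined, up to a factor independent of $t$, by the Malgrange form \cite{Mal}
\begin{equation}\label{tau}
d_t\log\tau_{PII}=\sum_{k=0}^{5}\omega_k[\Psi_k],\qquad
\omega_k[F]:=\int_{\gamma_k}\dd{\lambda}\Tr\left[F^{-1}F'\dot S_kS_k^{-1}\right].
\end{equation}
The Malgrange divisor is the set of parameters for which the RHP has no solution.
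\end{definition}

Fredholm determinants for the general $\tau$-functions of Painlev\'e VI, V and III were constructed in \cite{GL,CGL}. For Painlev\'e II, Desiraju treated the Ablowitz--Segur family in \cite{D1} and the generic solutions in \cite{D}. Iorgov and Zhuravlov \cite{IZ} have since suggested looking for a different determinant, of Widom type. We know of no proof of the theorem of \cite{D} other than the original one. That proof deforms the Stokes contour and then passes to RHPs on one, three and two vertical lines. It compares the Malgrange forms at each passage, and applies the theory of integrable operators \cite{IIKS} to the last problem.

To state the theorem, assume that $1-s_1s_3\notin(-\infty,0]$ and set
\begin{equation}\label{nuh}
\nu=-\frac{\log(1-s_1s_3)}{2\pi i},\qquad h^2=-\frac{\sqrt{2\pi}\,e^{i\pi\nu}}{\Gamma(-\nu)\,s_3},
\end{equation}
so that $|\Re\nu|<\frac12$. The parameter $h$ enters only through
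\begin{equation}\label{hh}
h^2=\frac{s_1\Gamma(1+\nu)e^{2\pi i\nu}}{i\sqrt{2\pi}},\qquad
\nu h^{-2}=\frac{s_3\Gamma(1-\nu)e^{-i\pi\nu}}{\sqrt{2\pi}},
\end{equation}
which are holomorphic also at $s_1s_3=0$. With principal branches, let
\[
\zeta(\lambda)=\tfrac{4}{\sqrt3}e^{\frac{3\pi i}{4}}\left(\lambda-\tfrac\kappa2\right)(\lambda+\kappa)^{\frac12},\qquad
\rho(\lambda)=\left(\tfrac{4}{\sqrt3}e^{\frac{3\pi i}{4}}\right)^{\nu}\left(\lambda+\tfrac\kappa2\right)^{\nu}(\lambda+\kappa)^{\frac\nu2},
\]
and $\xi(\lambda)=\zeta(-\lambda)$. In terms of the parabolic cylinder functions $D_a$, define
\begin{equation}\label{ABC}
\begin{aligned}
\cA(\lambda)&=\rho(\lambda)\rho(-\lambda)\,e^{\frac{2it}{3}}\left(e^{-i\pi\nu}D_{-\nu}(i\zeta)D_{-\nu}(i\xi)+\nu^2h^{-4}e^{2\pi i\nu}D_{\nu-1}(\zeta)D_{\nu-1}(\xi)\right),\\
\cB(\lambda)&=\frac{\rho(\lambda)}{\rho(-\lambda)}\left(ih^2e^{-i\pi\nu}D_{-\nu}(i\zeta)D_{-\nu-1}(i\xi)+\nu h^{-2}e^{2\pi i\nu}D_{\nu-1}(\zeta)D_{\nu}(\xi)\right),\\
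\cC(\lambda)&=\cB(-\lambda).
\end{aligned}
\end{equation}
Vertical lines are oriented upwards. For small $\epsilon>0$, let $(\cK f)(\lambda)=\int_{\iR}\dd{\mu}\widetilde K(\lambda,\mu)f(\mu)$, where
\begin{gather}
\widetilde K(\lambda,\mu)=\frac{\cC(\lambda)}{\cA(\lambda)}\,\varphi^2(\mu)\int_{\iR-\epsilon}\dd{w}\,\frac{\varphi^{-2}(w)\cA(w)\cB(w)}{(\lambda-w)(w-\mu)},\label{kernel}\\
\varphi(\lambda)=\exp\int_{\iR-2\epsilon}\dd{w}\,\frac{\log\cA(w)}{\lambda-w}.\label{phi}
\end{gather}
This kernel is integrable: the integral in \eqref{kernel} is the divided difference of a Cauchy transform. Let $\cP$ be the set of $(t,s_1,s_3)$ for which the kernel is defined, that is, for which $\cA$ has no zero on $\iR$.

\begin{theorem}[Desiraju \cite{D}]\label{thm}
The functions $\cA,\cB,\cC$ are holomorphic in a strip around $\iR$ and tend to $1,0,0$ at $\pm i\infty$. On the open set $\cP$, the operator $\cK$ is of trace class on $L^2(\iR)$, and $\det[\one-\cK]$ is holomorphic and vanishes exactly on the Malgrange divisor. Off the divisor,
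\begin{equation}\label{main}
d_t\log\tau_{PII}=d_t\log\det\left[\one-\cK\right]-\left[\frac{4i\nu}{3}+\frac{2\nu^2}{t}\right]+\cF(t,\nu,h),
\end{equation}
where $\cF$ is holomorphic on all of $\cP$. It is given explicitly by \eqref{F}.
\end{theorem}

The statement compares with that of \cite{D} as follows.
\begin{enumerate}
\item In \cite{D}, $t>0$ and the variable is $z=\lambda/\kappa$. This rescaling does not change the determinant. In the notation used there, $\zeta=2t^{1/2}(-\frac{4i}{3}z^3+iz-\frac i3)^{1/2}$, $\rho=\zeta^\nu\big(\frac{z+1/2}{z-1/2}\big)^\nu$ and $\varphi=\varphi_+$. The variable $\lambda$ lets us treat $|\arg t|<3\pi/2$ at once.

\item We have corrected three points in the printed statement. The square on $h$ in \eqref{nuh} and the exponential in \eqref{phi} are missing there, although both appear in the body of \cite{D}. Also, the contour in \eqref{kernel} is printed as $\iR+\epsilon$. The RHP from which the kernel is derived in \cite{D} carries $\cB$ to the left of $\cC$, as \eqref{kernel} does. Appendix \ref{app} shows that the theorem fails if the contour lies on the right.

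\item The restriction to $\cP$ is implicit in \cite{D}, since the kernel contains $1/\cA$ and $\log\cA$. No condition on the winding number of $\cA$ is needed.

\item The bracket in \eqref{main} is itself regular. We keep it so that $\cF$ has the same meaning as in \cite{D}. By \eqref{main}, $\tau_{PII}$ is locally the determinant times a nonvanishing holomorphic function.
\end{enumerate}

The proof rests on the symmetry $\lambda\mapsto-\lambda$. The imaginary axis consists of two Stokes rays, and the open right half-plane contains just two more, whose jumps are solved exactly by parabolic cylinder functions. It remains to glue this half-plane to its mirror image. The gluing condition is a scalar equation $(\one+\cH^2)f=1$, where $\cH$ has a kernel $c(w)/(\lambda+w)$, and $\det[\one+\cH^2]=\det[\one-\cK]$. Thus the Stokes contour is never deformed, and there are no intermediate RHPs or $\tau$-functions.

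Several ingredients are borrowed. The parametrix is classical \cite[Ch.~9]{FIKN}. From \cite{D} we take its use on a whole half-plane, the application of Cauchy's theorem there, and the factorization behind \eqref{LL}. That factorization adapts \cite{B} and is credited in \cite{D} to a suggestion of Its. Kernels with denominator $\lambda+w$ were studied by Tracy and Widom \cite{TW}, and Bertola and Cafasso \cite{BC} related their squares to symmetric RHPs. Proposition \ref{prop:der} is a scalar case of the variational formula of \cite{BC}. We prove it directly, because our symbol $c$ may decay very slowly. Apart from elementary complex analysis, we use only the formulas \eqref{pc1}--\eqref{pc3} for $D_a$ and the basic properties of traces and Fredholm determinants \cite{S}.

\section{Setup}\label{sec:setup}

Indices of rays and sectors are taken modulo $6$. Let $\gamma_k$ be the ray $\arg\lambda=(2k-1)\pi/6$, oriented outwards, and let $\Omega_k$ be the closed sector between $\gamma_{k-1}$ and $\gamma_k$. Then $\Omega_0\cup\Omega_1\cup\Omega_2$ is the closed right half-plane, bounded by $\gamma_2$ and $\gamma_5$. With $\theta=\frac43\lambda^3+x\lambda$, put
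\[
S_k=\begin{pmatrix}1&0\\ s_ke^{2i\theta}&1\end{pmatrix}\quad(k\text{ odd}),\qquad
S_k=\begin{pmatrix}1&s_ke^{-2i\theta}\\0&1\end{pmatrix}\quad(k\text{ even}),
\]
where
\begin{equation}\label{cubic}
s_{k+3}=-s_k,\qquad s_1-s_2+s_3+s_1s_2s_3=0 .
\end{equation}

\begin{rhp}\label{rhp}
Find $2\times2$ matrix functions $\Psi_k$ such that
\begin{itemize}
\item $\Psi_k$ is continuous on $\Omega_k$ and holomorphic in its interior;
\item $\Psi_{k+1}=\Psi_kS_k$ on $\gamma_k$;
\item $\Psi_k\to\one$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

By Liouville's theorem, a solution $\Psi$ has determinant $1$, and any function with the first two properties and with limit $a\one$ equals $a\Psi$.

Define the reflection of a matrix function by
\[
F^\vee(\lambda)=\sigma F(-\lambda)\sigma^{-1},\qquad \sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
It is a multiplicative involution, and $S_k^\vee=S_{k+3}$. If $\det F=1$, then $F^\vee(\lambda)^{-1}=F(-\lambda)^T$.

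\subsection{Cauchy integrals}

All assertions are local in $(t,s_1,s_3)$. We work near one point and fix $\delta\in(0,1)$ with $\delta<\frac32-3|\Re\nu|$. Call a function $f$ \emph{small} on a closed cone $V$ if it is holomorphic and $O((1+|\lambda|)^{-\delta})$ in a region $\operatorname{dist}(\lambda,V)<\eta_0(1+|\lambda|)$, with $\eta_0>0$. Cauchy's inequalities then give $f'=O(|\lambda|^{-1-\delta})$ in every narrower region. The small functions of Sections \ref{sec:setup} and \ref{sec:glue} are holomorphic in the parameters, with locally uniform bounds, so their $t$-derivatives are small too.

Let $\Lambda$ be the contour $\Re w=\eta(1+|\Im w|)$, with $\eta>0$ sufficiently small. Orient both $\Lambda$ and $-\Lambda$ upwards. If $f=O(|w|^{-\delta})$ on the contour of integration, then
\[
f_L(\lambda)=\int_{\Lambda}\dd{w}\frac{f(w)}{w-\lambda},\qquad
f_R(\lambda)=\int_{-\Lambda}\dd{w}\frac{f(w)}{\lambda-w}
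\]
are small on the left and on the right half-plane respectively. Indeed, $|w-\lambda|\ge\mathrm{const}\,(1+|\lambda|+|w|)$ in the relevant regions, and $\int_0^\infty r^{-\delta}(R+r)^{-1}dr=\mathrm{const}\,R^{-\delta}$. If $f$ is small on $\iR$, these integrals do not depend on $\eta$, and Cauchy's formula gives
\begin{equation}\label{split}
f=f_L+f_R\quad\text{near }\iR .
\end{equation}

\subsection{Parametrix}

The entire functions $D_a$ satisfy \cite[Ch.~16]{WW}
\begin{gather}
D_a'(y)=-\tfrac y2D_a(y)+aD_{a-1}(y)=\tfrac y2D_a(y)-D_{a+1}(y),\label{pc1}\\
D_a(y)=e^{i\pi a}D_a(-y)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{i\pi(a+1)/2}D_{-a-1}(-iy),\label{pc2}\\
D_a(y)=y^ae^{-y^2/4}\left(1+O(y^{-2})\right),\qquad y\to\infty,\quad|\arg y|<\tfrac{3\pi}4 .\label{pc3}
\end{gather}
The last formula is uniform on closed subsectors and for bounded $a$. For $j=0,1,2,3$, put $\zeta_j=i^{-j}\zeta$ and
\[
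v_j(\zeta)=e^{\frac{i\pi\nu j}{2}}\begin{pmatrix}i^{-j}\nu h^{-2}D_{\nu-1}(\zeta_j)\\ D_\nu(\zeta_j)\end{pmatrix}\ (j\text{ even}),\qquad
v_j(\zeta)=e^{-\frac{i\pi\nu j}{2}}\begin{pmatrix}D_{-\nu}(\zeta_j)\\ i^{-j}h^2D_{-\nu-1}(\zeta_j)\end{pmatrix}\ (j\text{ odd}).
\]
With $E(\lambda)=(\rho(\lambda)e^{it/3})^{\sigma_3}$ and $\zeta=\zeta(\lambda)$, define
\[
\psi_0=E\,(v_1,v_0)\,e^{i\theta\sigma_3},\qquad
\psi_1=E\,(v_1,v_2)\,e^{i\theta\sigma_3},\qquad
\psi_2=E\,(v_3,v_2)\,e^{i\theta\sigma_3}.
\]

\begin{lemma}\label{lem:par}
For $k=0,1,2$, the function $\psi_k-\one$ is small on $\Omega_k$ and $\det\psi_k=1$. Moreover, $\psi_1=\psi_0S_0$ and $\psi_2=\psi_1S_1$.
\end{lemma}

\begin{proof}
Apply \eqref{pc2} to the entries of $v_0$ and $v_1$:
\[
v_0=v_2-\frac{\sqrt{2\pi}\,e^{i\pi\nu}}{\Gamma(-\nu)h^2}\,v_1,\qquad
v_1=v_3-\frac{i\sqrt{2\pi}\,e^{-2\pi i\nu}h^2}{\Gamma(1+\nu)}\,v_2 .
\]
By \eqref{nuh} and \eqref{hh}, and by continuity when $s_1s_3=0$, this says
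\begin{equation}\label{three}
v_2=v_0-s_3v_1,\qquad v_3=v_1+s_1v_2 .
\end{equation}
These are the two jump relations.

The $\psi_k$ are holomorphic off the horizontal cuts running left from $-\kappa/2$ and $-\kappa$. For $|\arg\zeta-j\pi/2|<3\pi/4$, formula \eqref{pc3} gives
\[
v_j=\zeta^{-\nu}e^{\zeta^2/4}\left(e_1+O(\zeta^{-1})\right)\ (j\text{ odd}),\qquad
v_j=\zeta^{\nu}e^{-\zeta^2/4}\left(e_2+O(\zeta^{-1})\right)\ (j\text{ even}),
\]
where $e_1,e_2$ is the standard basis. As $\lambda\to\infty$ we have $\arg\zeta=\frac{3\pi}4+\frac32\arg\lambda+o(1)$, so $\Omega_k$ corresponds to $k\pi/2\le\arg\zeta\le(k+1)\pi/2$. Hence the expansions of $v_k$ and $v_{k+1}$ both hold in a sector wider than $\Omega_k$. Since $\zeta^2/4+i\theta=-it/3$, in that sector
\[
\psi_k=E\left(\one+O(\zeta^{-1})\right)E^{-1}(\rho\zeta^{-\nu})^{\sigma_3}
=\one+O\big(|\lambda|^{3|\Re\nu|-\frac32}\big)+O(\lambda^{-1}).
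\]
Finally, by \eqref{pc1}, $v_0$ and $v_1$ solve the traceless system
$\frac{dv}{d\zeta}=\left(\begin{smallmatrix}\zeta/2&-\nu h^{-2}\\ h^2&-\zeta/2\end{smallmatrix}\right)v$.
So $\det\psi_k=\det(v_1,v_0)$ is constant, and it equals its limit $1$.
\end{proof}

\section{Gluing along the imaginary axis}\label{sec:glue}

We first compute the mismatch between the parametrix and its reflection.

\begin{lemma}\label{lem:J}
The matrix $J(\lambda)=\psi_2(\lambda)S_2(\lambda)\psi_0(-\lambda)^T$ has determinant $1$ and entries $J_{11}=\cA$, $J_{12}=\cB$, $J_{21}=\cC$. It satisfies $J(-\lambda)=J(\lambda)^T$, and $J-\one$ is small on $\iR$.
\end{lemma}

\begin{proof}
Since $1-s_1s_3=e^{-2\pi i\nu}$, relations \eqref{cubic} and \eqref{three} give
\[
s_2=e^{2\pi i\nu}(s_1+s_3),\qquad v_1=e^{2\pi i\nu}(v_3-s_1v_0),\qquad v_2+s_2v_3=e^{2\pi i\nu}(v_0+s_1v_3).
\]
As $\theta$ is odd, it follows that
\begin{align*}
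J&=E(\lambda)\left[v_3(\zeta)v_1(\xi)^T+(v_2+s_2v_3)(\zeta)\,v_0(\xi)^T\right]E(-\lambda)\\
&=e^{2\pi i\nu}E(\lambda)\left[v_3(\zeta)v_3(\xi)^T+v_0(\zeta)v_0(\xi)^T\right]E(-\lambda).
\end{align*}
The symmetry and the entries \eqref{ABC} can be read off the last line. By Lemma \ref{lem:par} and the exponential decay of $S_2-\one$ around $\gamma_2$, we have $\det J=1$ and $J-\one$ is small on $\gamma_2$. By the symmetry it is small on $\gamma_5$ as well.
\end{proof}

This proves the first sentence of Theorem \ref{thm} and shows that $\cP$ is open. From now on the parameters lie in $\cP$. Then $\cA$ has no zeros in a star-shaped region $|\Re\lambda|<\eta_0(1+|\lambda|)$. Since $\cA$ is even, so is every branch of $\log\cA$ in this region. The branch that vanishes at $+i\infty$ is therefore small on all of $\iR$. It is the branch meant in \eqref{phi}, so $\varphi=\exp(\log\cA)_R$. Evenness also gives $(\log\cA)_L(\lambda)=(\log\cA)_R(-\lambda)$, and \eqref{split} becomes
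\[
\cA(\lambda)=\varphi(\lambda)\varphi(-\lambda).
\]
Consequently the two combinations that occur in \eqref{kernel} are values of a single function, small on $\iR$:
\begin{equation}\label{c}
c(\lambda):=\frac{\cC(\lambda)\varphi^2(\lambda)}{\cA(\lambda)},\qquad c(-\lambda)=\varphi^{-2}(\lambda)\cA(\lambda)\cB(\lambda).
\end{equation}
Put
\[
P_k=\varphi^{-\sigma_3}\psi_k,\qquad L=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad M_k=L^{-1}P_k ,
\]
where $L$ and $M_k$ are defined near $\iR$. The $P_k$ have all the properties listed in Lemma \ref{lem:par}. Moreover,
\begin{equation}\label{LL}
\varphi(\lambda)^{-\sigma_3}J(\lambda)\,\varphi(-\lambda)^{-\sigma_3}=L(\lambda)L(-\lambda)^T,
\end{equation}
because both sides have determinant $1$, first row $(1,c(-\lambda))$ and first column $(1,c(\lambda))^T$. Equivalently $M_2(\lambda)S_2(\lambda)M_0(-\lambda)^T=\one$, that is,
\begin{equation}\label{glue}
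M_0^\vee=M_2S_2 .
\end{equation}

\section{Scalar integral equation and Fredholm determinant}

\subsection{Reduction of the kernel}

Choose $\Lambda$ inside the region where $c$ is holomorphic and decays, and define
\[
(\cH f)(\lambda)=\int_\Lambda\dd{w}\frac{c(w)f(w)}{\lambda+w}
\qquad\text{on}\quad L^2\big(\Lambda,|w|^{-1-\delta}|dw|\big).
\]
This measure is finite. The kernel of $\cH$ with respect to it is bounded, since $|\lambda+w|\ge\Re w\ge\mathrm{const}\,|w|$. So $\cH$ is a Hilbert--Schmidt operator, holomorphic in the parameters, and its range consists of bounded continuous functions. In particular,
\[
\Delta:=\det\left[\one+\cH^2\right]
\]
is holomorphic. We write $r_w(\lambda)=1/(\lambda+w)$.

\begin{proposition}\label{prop:det}
The operator $\cK$ is of trace class, and $\det[\one-\cK]=\Delta$.
\end{proposition}

\begin{proof}
In \eqref{kernel}, use \eqref{c}, replace $w$ by $-w$, and move the contour to $\Lambda$:
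\[
\widetilde K(\lambda,\mu)=-\int_\Lambda\dd{w}\,c(w)\cdot\frac{\cC(\lambda)}{\cA(\lambda)}r_w(\lambda)\cdot\varphi^2(\mu)r_w(\mu).
\]
This writes $\cK$ as an integral of rank-one operators. Their trace norms are $O(|w|^{-1-\delta})$, because $\cC/\cA$ and $\varphi$ are bounded and $\|r_w\|^2_{L^2(\iR)}=\pi/\Re w$. So the integral converges in trace norm. Hence, with $w_{n+1}=w_1$,
\[
\Tr(-\cK)^n=\int_{\Lambda^n}\prod_{j=1}^n\left(\dd{w_j}\,c(w_j)\int_{\iR}\dd{\lambda}\frac{c(\lambda)}{(w_j+\lambda)(\lambda+w_{j+1})}\right).
\]
Moving the inner contours to $\Lambda$ turns the right side into $\Tr\cH^{2n}$. The traces of all powers determine a Fredholm determinant, so the claim follows.
\end{proof}

\subsection{Solution of the Riemann--Hilbert problem}

\begin{proposition}\label{prop:sol}
RHP \ref{rhp} is solvable if and only if $\Delta\ne0$.
\end{proposition}

\begin{proof}
Suppose that $(\one+\cH^2)f=a$, where $a$ is a constant. Then $f$ is bounded, and the vector $q=(-\cH f,f)^T$ satisfies $\sigma q=ae_1+\cH q$ on $\Lambda$. We use this equation to extend $q$ holomorphically to the right of $-\Lambda$. It then reads
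\begin{equation}\label{p}
p(\lambda):=\sigma q(-\lambda)=ae_1+\int_\Lambda\dd{w}\frac{c(w)q(w)}{w-\lambda}=ae_1+(cq)_L(\lambda).
\end{equation}
In particular, $q-ae_2$ is small on the right half-plane, and $cq$ is small on $\iR$. Put
\[
Y=(p,q),\qquad X=YL^{-1}=(p-cq,\,q).
\]
The definition of $p$ gives $Y^\vee=Y$. By \eqref{split}, $p-cq=ae_1-(cq)_R$, so $X-a\one$ extends to a small function on the right half-plane. Define
\begin{equation}\label{Psi}
\Psi_k=XP_k,\qquad\Psi_{k+3}=\Psi_k^\vee\qquad(k=0,1,2).
\end{equation}
These functions tend to $a\one$. They have the required jumps on $\gamma_0$ and $\gamma_1$ because the $P_k$ do. Near $\iR$ we have $XP_k=YM_k$, so on $\gamma_2$ relation \eqref{glue} gives
\[
\Psi_3=YM_0^\vee=YM_2S_2=\Psi_2S_2 .
\]
The other three jumps follow by reflection.

If $\Delta\ne0$, we can take $a=1$, and \eqref{Psi} solves the RHP. If $\Delta=0$, we can take $a=0$ and $f\ne0$. Then \eqref{Psi} is a nonzero function with the required jumps and with limit $0$. As noted after RHP \ref{rhp}, this excludes the existence of a solution.
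\end{proof}

From now on $\Delta\ne0$ and $a=1$. Then $\det(p,q)=\det\Psi=1$.

\subsection{Logarithmic derivative}

\begin{proposition}\label{prop:der}
We have $\displaystyle d_t\log\Delta=2\int_{\iR}\dd{\lambda}\,\dot c\,\det(q',q)$.
\end{proposition}

\begin{proof}
For $\mu\in\Lambda$, consider the following bounded functions on $\Lambda$:
\[
F_\mu(\lambda)=\frac{\det(q(\lambda),q(\mu))}{\lambda-\mu},\qquad
G_\mu(\lambda)=\frac{\det(\sigma q(\lambda),q(\mu))}{\lambda+\mu}.
\]
By partial fractions and \eqref{p}, for $\alpha$ to the left of the contour,
\[
\int_\Lambda\dd{w}\frac{c(w)q(w)}{(\lambda+w)(w-\alpha)}=\frac{p(\alpha)-\sigma q(\lambda)}{\lambda+\alpha}.
\]
First take $\alpha=-\mu$, multiply by $\sigma$, and form the determinant with $q(\mu)$. Since $\sigma^2=-\one$, this gives $\cH G_\mu=F_\mu$. Next take $\alpha=\mu$, indenting the contour to the right of $\mu$, and form the determinant with $q(\mu)$. The pole at $w=\mu$ disappears, and $\det(p,q)=1$ gives $\cH F_\mu=r_\mu-G_\mu$. Therefore
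\[
\cH(\one+\cH^2)^{-1}r_\mu=F_\mu .
\]
The kernel of $\dot\cH$ is $r_\mu(\lambda)\dot c(\mu)$. Jacobi's formula, together with the formula for the trace of a product of two Hilbert--Schmidt operators, now gives
\[
d_t\log\Delta=2\Tr\left[\cH(\one+\cH^2)^{-1}\dot\cH\right]=2\int_\Lambda\dd{\mu}\,\dot c(\mu)F_\mu(\mu).
\]
Here $F_\mu(\mu)=\det(q'(\mu),q(\mu))=O(|\mu|^{-1-\delta})$, so the contour can be moved to $\iR$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\begin{proof}
By Lemma \ref{lem:J} and Propositions \ref{prop:det} and \ref{prop:sol}, only \eqref{main} remains. We compare the two factorizations $\Psi=XP=YM$ on $\iR$, where $P$ and $M$ carry the index $2$ on $\gamma_2$ and the index $0$ on $\gamma_5$. Introduce the differential
\[
\langle F,Q\rangle=\Tr\left[F^{-1}F'\dot QQ^{-1}\right]\dd{\lambda}.
\]
Since $Q^{-1}F^{-1}F'Q=(FQ)^{-1}(FQ)'-Q^{-1}Q'$, the product rule gives
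\begin{equation}\label{rule}
\int_{\gamma_k}\big(\langle F,QS_k\rangle-\langle F,Q\rangle\big)=\omega_k[FQ]-\omega_k[Q].
\end{equation}
All integrands below are $O(|\lambda|^{-1-2\delta})$, and $\int_{\iR}=\int_{\gamma_2}-\int_{\gamma_5}$.

For the first factorization we use Cauchy's theorem. For $k=0,1,2$, the differential $\langle X,P_k\rangle$ has the same integral over the two sides of $\Omega_k$. So only the jumps on $\gamma_0$ and $\gamma_1$ contribute, and by \eqref{rule}
\begin{equation}\label{first}
\int_{\iR}\langle X,P\rangle=\sum_{k=0,1}\big(\omega_k[\Psi_k]-\omega_k[P_k]\big).
\end{equation}

For the second we use the symmetry. The substitution $\lambda\mapsto-\lambda$ turns $\int_{\gamma_5}\langle Y,M_0\rangle$ into $\int_{\gamma_2}\langle Y^\vee,M_0^\vee\rangle=\int_{\gamma_2}\langle Y,M_2S_2\rangle$. By \eqref{rule},
\begin{equation}\label{second}
\int_{\iR}\langle Y,M\rangle=\omega_2[M_2]-\omega_2[\Psi_2].
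\end{equation}
The same substitution gives $\omega_{k+3}[\Psi_{k+3}]=\omega_k[\Psi_k]$, so that $d_t\log\tau_{PII}=2\sum_{k=0}^2\omega_k[\Psi_k]$.

To compare the two, write $L=\one+cN$ with $N=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. From $X=YL^{-1}$, $P=LM$ and $(Y^{-1}Y')_{12}=\det(q',q)$ we get
\begin{align*}
\langle X,P\rangle&=\Tr\left[(Y^{-1}Y'-c'N)(\dot MM^{-1}+\dot cN)\right]\dd{\lambda}\\
&=\langle Y,M\rangle+\left(\dot c\,\det(q',q)-c'\,(\dot MM^{-1})_{12}\right)\dd{\lambda}.
\end{align*}
Integrate over $\iR$, multiply by $2$, and insert \eqref{first}, \eqref{second} and Proposition \ref{prop:der}. The result is \eqref{main} with
\begin{equation}\label{F}
\cF=\frac{4i\nu}{3}+\frac{2\nu^2}{t}+2\big(\omega_0[P_0]+\omega_1[P_1]+\omega_2[M_2]\big)-2\int_{\iR}\dd{\lambda}\,c'\,(\dot MM^{-1})_{12}.
\end{equation}
This expression does not involve the solution of the RHP. The function $c$ and the unimodular matrices $P_k$, $M_k$ are explicit and holomorphic on all of $\cP$, and the integrals converge locally uniformly. Hence $\cF$ is holomorphic on $\cP$, including at the points of the divisor. By \eqref{hh}, it is also holomorphic as a function of $(t,\nu,h)$ for $h\ne0$.
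\end{proof}

\begin{remark}
For a constant triangular jump conjugated by $e^{-i\theta\sigma_3}$, the integrand of the Malgrange form is the jump of $i\dot\theta\Tr[\sigma_3\Psi^{-1}\Psi']$. So \eqref{tau} is the residue at infinity used in \cite{JMU}, and it has the same value on the deformed contour of \cite{D}.
\end{remark}

\appendix
\section{The position of the inner contour}\label{app}

This appendix is not used in the proof. It shows that $\iR-\epsilon$ cannot be replaced by $\iR+\epsilon$ in \eqref{kernel}. Denote the operators obtained with $\iR\pm\epsilon$ by $\cK_\pm$.

Take $t>0$ and $s_3=0$. Then $\nu=\nu h^{-2}=0$, $\cA=\varphi=1$ and $\cC=ih^2e^{\xi^2/4}D_{-1}(i\zeta)$. In the variable $z=\lambda/\kappa$,
\[
i\zeta=\frac{4e^{i\pi/4}\sqrt t}{\sqrt3\,g(z)},\qquad g(z)=\left(\tfrac12-z\right)^{-1}(1+z)^{-1/2}.
\]
The function $\arg g(iy)=\arctan2y-\frac12\arctan y$ increases strictly from $-\pi/4$ to $\pi/4$. So \eqref{pc3} applies uniformly in a fixed region $|\Re z|<\eta_0(1+|z|)$, and there
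\[
\cC=\tfrac{\sqrt3}{4}e^{i\pi/4}h^2e^{-2it/3}\,t^{-1/2}g(z)\left(1+O(t^{-1})\right),\qquad t\to+\infty .
\]
The rank-one expansion in Proposition \ref{prop:det} applies to both operators. It shows that their trace norms are $O(|h|^4/t)$. The residue at the double pole $w=\lambda=\mu$ gives
\[
\Tr\cK_--\Tr\cK_+=\frac1{2\pi i}\int_{\iR}\cC\,d\cB .
\]
On $\iR$ we have $g(-z)=\overline{g(z)}$ and $\Im\int g\,d\bar g=-\int|g|^2\,d\arg g\ne0$. Hence the traces differ for $h\ne0$ and large $t$.

Suppose that \eqref{main} held for $\cK_+$ too, with some regular $\cF$. Then the zeros and poles in $h$ of $\det[\one-\cK_+]/\det[\one-\cK_-]$ would not depend on $t$. There would be none, since both determinants tend to $1$ locally uniformly in $h$ as $t\to+\infty$. Each operator is $h^4$ times an operator independent of $h$, so $\cK_+$ and $\cK_-$ would have the same nonzero eigenvalues, with multiplicities. By Lidskii's theorem their traces would be equal, a contradiction.

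\end{document}
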